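\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bY}{{\mathbb Y}}

\begin{document}

\title[Singularity exchange and the maximum principle]
{Singularity exchange at infinity and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Siersma and Tib\u ar proved that, in a constant degree family of B-type
polynomials, a singularity at infinity carries at most as many vanishing cycles
as the singularities which converge to it. We give a short proof. Both sides of
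the inequality count poles of logarithmic derivatives of critical values, and
the maximum principle compares the two counts.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since Broughton's work \cite{Br} that the fibres of a complex
polynomial may change their topology at a regular value. If the compactified
fibres have only isolated singularities, the changes are measured by two kinds
of local invariants: the Milnor numbers $\mu$ of the affine critical points, and
the Milnor-L\^e numbers $\lambda$ of finitely many points at infinity
\cite{Pa,ST1}.

In a family $\{f_s\}$ of such polynomials, of constant degree, singularities of
both kinds may converge to a singularity at infinity of $f_0$. The main theorem
of Siersma and Tib\u ar's paper \cite[Theorem 4.2]{ST3} says that the local sum
$\mu+\lambda$ cannot increase in the limit. They had earlier treated a class of
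families with non-singular total space \cite[Theorem 5.4]{ST2}. Their proof of
the general case, the only one we know of, takes a Whitney stratification of the
total space and an auxiliary pencil of functions on it. It then applies the
stratified Bouquet Theorem twice and compares cell attachments along several
lines in the parameter plane.

We work only with the critical values $c_i(s,t)$ of a local equation of the
compactified fibre $\{f_s=t\}$. The sum $\mu+\lambda$ is the number of poles, in
the variable $t$, of the logarithmic derivatives $\partial_tc_i/c_i$. The
difficulty is that some $c_i$ may vanish identically at $s=0$. But
$\partial_tc_i/c_i$ does not change when $c_i$ is divided by a power of $s$, so
one can still pass to the limit. In this way we obtain:

\begin{itemize}
\item[$-$] the {\em local lower semi-continuity} of $\mu+\lambda$, in the full
generality of \cite{ST3}, from Puiseux expansions and the maximum principle
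(Theorem \ref{t:main});
\item[$-$] as a by-product, the {\em persistence} of $\lambda$-singularities and
the {\em local conservation} of $\mu+\lambda$ when the generic Milnor number at
infinity is conserved (Proposition \ref{p:cons}).
\end{itemize}

Several ingredients come from earlier work. The description of $\lambda$ as a
jump of Milnor numbers is in \cite{Pa,ST1}. The surface of critical points of the
local equation was used by Siersma and Tib\u ar to prove their persistence
theorem \cite[Theorem 5.2]{ST3}. Comparing a function with its derivative along
a curve of critical points is a classical device in the theory of polar curves,
see Teissier \cite{Te}. The function to which we apply the maximum principle is
a Mahler measure \cite{Ma}.

The global counterpart of the theorem is the semi-continuity of the top Betti
number of the general fibre \cite[Proposition 2.1]{ST3}. Maxim and Messina
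recently gave a sheaf theoretic proof and a Hodge theoretic refinement of it
\cite{MM1,MM2}; see also N\'emethi and Sabbah \cite{NS} for the spectrum. These
global results are not used here, nor is any result of \cite{ST3}.

The last section follows the proof through an example in which the inequality is
strict.

\section{Compactified fibres and their Milnor numbers}\label{s:comp}

Let $f_s:\bC^n\to\bC$ be polynomials of constant degree $d$, depending
holomorphically on a small parameter $s\in\bC$. Let $\tilde f_s$ be the
homogenisation of $f_s$ by the variable $x_0$, and put
\[ \bY_{s,t}:=\{\tilde f_s-tx_0^d=0\}\subset\bP^n. \]

\begin{definition}
The polynomial $f_s$ is of {\em B-type} if all the hypersurfaces $\bY_{s,t}$,
$t\in\bC$, have at most isolated singularities. The deformation is {\em inside
the B-class} if this holds for all small $s$.
\end{definition}

Let $f_s$ be of B-type and let $q\in\bY_{s,a}$. Take a small ball $B_q$ at $q$,
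then $t\neq a$ close enough to $a$. The local fibre $F=\bY_{s,t}\cap B_q$ has
$(-1)^{n-1}(\chi(F)-1)$ vanishing cycles. For $q\in\bC^n$ this is the Milnor
number $\mu_{(q,a)}(s)$ of $f_s$ at $q$. For $q$ at infinity it is the {\em
Milnor-L\^e number} $\lambda_{(q,a)}(s)$ of \cite{ST1}. When the number is
positive, $(q,a)$ is called a {\em $\mu$-singularity}, respectively a {\em
$\lambda$-singularity}, of $f_s$.

We use these numbers only through their standard expression as jumps of Milnor
numbers of hypersurfaces (see \cite{Pa,ST1} or \cite[Theorem 3.7]{Ti}):
\begin{equation}\label{eq:jump}
\mu(\bY_{s,a},q)-\sum_{q'\in F}\mu(\bY_{s,t},q')=
\begin{cases}
\mu_{(q,a)}(s) & \text{if } q\in\bC^n,\\
\lambda_{(q,a)}(s) & \text{if } q \text{ is at infinity}.
\end{cases}
\end{equation}
To see this, add a small constant to the equation of $F$. This turns $F$ into
the Milnor fibre of $(\bY_{s,a},q)$, whose Euler characteristic is
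$1+(-1)^{n-1}\mu(\bY_{s,a},q)$. In the process a cone at each singular point
$q'$ is replaced by the Milnor fibre at $q'$, which adds
$(-1)^{n-1}\mu(\bY_{s,t},q')$ to $\chi(F)$.

\section{Semi-continuity at a $\lambda$-singularity}\label{s:semi}

\begin{theorem}[Siersma--Tib\u ar]\label{t:main}
Let $\{f_s\}$ be a one-parameter family of constant degree inside the B-class,
and let $p$ be a $\lambda$-singularity of $f_0$. For all small $s\neq0$,
\[ \lambda_p(0)\le\sum_i\lambda_{p_i}(s)+\sum_j\mu_{p_j}(s), \]
the sums running over the $\lambda$-singularities and the $\mu$-singularities
of $f_s$ which converge to $p$ as $s\to0$.
\end{theorem}

We first restate this in terms of critical values; the proof follows in
\S\ref{s:proof}.

After adding a constant to the family, we may assume that $p$ lies over $t=0$.
Take affine coordinates $y=(y_0,\dots,y_{n-1})$ on $\bP^n$, centred at $p$, with
$\{y_0=0\}$ the hyperplane at infinity. Then $\bY_{s,t}$ has an equation
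\[ G_{s,t}(y)=G(y,s,t)=g(y,s)-ty_0^d . \]
Since $f_0$ is of B-type, there is a ball $B$ at the origin such that $0$ is the
only critical point of $G_{0,0}$ in $\bar B$. Let $M$ be its Milnor number.

By the conservation of the Milnor number \cite[Theorem I.2.6]{GLS}, for $(s,t)$
in a small bidisc $U$ the function $G_{s,t}$ has exactly $M$ critical points
$q_1,\dots,q_M$ in $B$, repeated according to their Milnor numbers. As an
unordered tuple they depend continuously on $(s,t)$, and they sweep out a finite
branched covering of $U$. Put
\[ c_i:=G(q_i,s,t),\qquad m(s,t):=\#\{i\mid c_i=0\}. \]
Thus $m(s,t)$ is the sum of the Milnor numbers of $\bY_{s,t}$ in $B$. It is also
the order at $X=0$ of the polynomial $\prod_i(X-c_i)$, whose coefficients are
holomorphic on $U$. So $m(s,\cdot)$ is constant outside a discrete set, and we
can define its jump at $a$:
\[ \nu(s,a):=m(s,a)-m(s,t),\qquad t\neq a \text{ close to } a. \]

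Let $K\subset U$ be the curve formed by the axis $\{s=0\}$, the branch locus of
the covering, and the zeros of the lowest coefficient of $\prod_i(X-c_i)$ which
is not identically zero. Outside $K$, the function $m$ is constant and the $q_i$
can locally be numbered so as to be holomorphic. Choose a disc
$D=\{|t|<\delta\}$ so small that $\{0\}\times\bar D$ lies in $U$ and meets the
components of $K$ other than the axis at most at the origin. For small $s\neq0$
the set
\[ K_s:=\{a\in\bar D\mid (s,a)\in K\} \]
is then finite, and its points tend to $0$ with $s$. It contains all the jumps
of $m(s,\cdot)$ in $\bar D$.

By \eqref{eq:jump}, $\nu(s,a)$ is the sum of the numbers $\mu$ and $\lambda$ of
the singularities $(q,a)$ of $f_s$ with $q\in B$. Those with $a\in D$ are
exactly the ones which converge to $p$, since then $a\in K_s$ and $q$ is one of
the $q_i$. Theorem \ref{t:main} therefore says that, for small $s\neq0$,
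\begin{equation}\label{eq:goal}
\nu(0,0)\le\sum_{a\in K_s}\nu(s,a).
\end{equation}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

For $(s,t)\in U$ define
\[ \ell_i:=\frac{\partial_tG}{G}(q_i,s,t)\quad\text{if } c_i\neq0,
\qquad\quad H(s,t):=\prod_{i\,:\,c_i\neq0}\max(1,|\ell_i|). \]
Since $\partial_yG$ vanishes at $q_i$, the chain rule gives
\begin{equation}\label{eq:log}
\ell_i=\partial_tc_i/c_i
\end{equation}
wherever $q_i$ is holomorphic in $t$.

We shall twice use Puiseux's argument. A finite unbranched covering of a
punctured disc, or of the product of a punctured disc with a disc, becomes
trivial after a substitution $w\mapsto w^N$ in the punctured disc, and bounded
holomorphic functions extend across $w=0$.

\medskip
\noindent
(I). {\em For every $(s,a)\in U$, including those with $s=0$, the function
$H(s,t)\,|t-a|^{\nu(s,a)}$ stays between two positive constants as $t\to a$,
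$t\neq a$.}

Keep $s$ fixed and substitute $t=a+w^N$, so that all $q_i$ and $c_i$ become
holomorphic at $w=0$. If $c_i\equiv0$, the index $i$ does not occur in $H$. If
$c_i\neq0$ at $w=0$, then $\ell_i$ is bounded. The number of remaining indices
is $\nu(s,a)$, by the definition of $\nu$. For each of them $c_i$ has a zero of
finite order $k\ge1$ at $w=0$, and \eqref{eq:log} gives
\[ (t-a)\,\ell_i=\frac{w}{N c_i}\,\frac{dc_i}{dw}\longrightarrow\frac kN\neq0 . \]

\medskip
\noindent
(II). {\em There is a constant $C$ such that $H(s,t)\le C$ for all
$t\in\partial D$ and all small $s\neq0$.}

By compactness it is enough to work near a point $(0,b)$ with $b\in\partial D$.
There $K$ is just the axis $\{s=0\}$, so after a substitution $s=w^N$ all $q_i$
and $c_i$ are holomorphic in $(w,t)$. Since $m$ is constant for $w\neq0$, a
function $c_i$ which is not identically zero has no zeros with $w\neq0$. Write
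it as $c_i=w^ku(w,t)$ with $k\ge0$ and $u(0,\cdot)\not\equiv0$. By Hurwitz's
theorem $u$ has no zeros on $w=0$ either. Hence $\ell_i=\partial_tu/u$ is
bounded near $(0,b)$.

\medskip
\noindent
(III). {\em The maximum principle.}

Suppose that \eqref{eq:goal} fails for arbitrarily small $s\neq0$. Then there is
a sequence $s\to0$ along which its right hand side is a fixed integer
$Z<\nu(0,0)$. For $s$ in this sequence consider
\[ t\longmapsto\log H(s,t)+\sum_{a\in K_s}\nu(s,a)\log|t-a| . \]
This function is continuous on $\bar D\setminus K_s$. It is subharmonic on
$D\setminus K_s$, because $\log H$ is locally a sum of terms
$\max(0,\log|\ell_i|)$ with $\ell_i$ holomorphic. By (I) it is bounded near the
finite set $K_s$, so it extends to a subharmonic function on $D$. The maximum
principle and (II) give
\[ H(s,t)\prod_{a\in K_s}|t-a|^{\nu(s,a)}\le C\,(2\delta)^Z,
\qquad t\in D\setminus K_s . \]

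Fix $t\in D\setminus\{0\}$ and let $s\to0$. The product over $K_s$ tends to
$|t|^Z$. By the continuity of the critical points, the factors of $H(0,t)$ are
limits of as many factors of $H(s,t)$. Any further factors of $H(s,t)$ are at
least $1$. Therefore
\begin{equation}\label{eq:liminf}
H(0,t)\le\liminf_{s\to0}H(s,t)\le C\,(2\delta)^Z\,|t|^{-Z}.
\end{equation}
Letting $t\to0$ and applying (I) at $(0,0)$, we get $\nu(0,0)\le Z$. This
contradiction proves the theorem. \qed

\begin{remark}
The form $g-ty_0^d$ of $G$ played no role in the proof. The inequality
\eqref{eq:goal} thus holds for every two-parameter deformation of an isolated
hypersurface singularity.
\end{remark}

\section{Persistence and local conservation}\label{s:cons}

Let us say that {\em the generic Milnor number is conserved} at $p$ if the value
of $m$ on $U\setminus K$ equals the generic value of $m(0,\cdot)$. This holds in
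the deformations with constant generic singularity type at infinity of
\cite[Definition 5.1]{ST3}. Part (a) below recovers
\cite[Theorem 5.2(a)]{ST3}. Part (b) may be compared with
\cite[Corollary 6.1(c)]{ST3}, which assumes instead that the global sum
$\mu+\lambda$ is constant.

\begin{proposition}\label{p:cons}
In Theorem \ref{t:main}, assume that the generic Milnor number is conserved at
$p$. Then:
\begin{enumerate}
\item[(a)] at least one $\lambda$-singularity of $f_s$ converges to $p$;
\item[(b)] the inequality is an equality.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=\lambda_p(0)>0$. Let $V\subset U$ be the set where exactly $r$ critical
values are non-zero, and number these $c_1,\dots,c_r$. By the hypothesis, $V$ is
open and contains both $U\setminus K$ and $\{0\}\times(\bar D\setminus\{0\})$.
The products $c_1\cdots c_r$ and $A:=\prod_{i\le r}y_0(q_i)$ are bounded and
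continuous on $V$, and holomorphic outside $K$. They therefore extend
holomorphically to $U$, and $A(0,0)=0$.

{\bf (a).} As $\bY_{0,0}$ is singular, we have $d\ge2$. So the critical points
of $G_{s,t}$ on $\{y_0=0\}$, and their critical values, do not depend on $t$.
For $s=0$ the only such point in $B$ is the origin, with value $0$. Hence
$A(0,t)\neq0$ for $0<|t|\le\delta$.

By Rouch\'e's theorem, for small $s$ the function $A(s,\cdot)$ has no zero on
$\partial D$ and has a zero $a\in D$. Since $\{s\}\times\partial D\subset V$,
the first fact shows that
\begin{equation}\label{eq:inf}
y_0(q_i)=0\ \Longrightarrow\ c_i=0
\end{equation}
for $t\in\partial D$, and hence for all $t$. By the second fact, some branch
$q_i$ with $c_i\not\equiv0$ tends to a point $q$ at infinity as $t\to a$. By
\eqref{eq:inf}, $c_i$ vanishes at $t=a$. The jump \eqref{eq:jump} at $(q,a)$
counts such branches, so it is positive.

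{\bf (b).} The meromorphic function
\[ R:=c_1\cdots c_r/A^d=(-1)^r/(\ell_1\cdots\ell_r) \]
has neither zeros nor poles near $\{0\}\times\partial D$. Fix a small $s$,
possibly $0$, and a point $a\in D$. As in (I), exactly $\nu(s,a)$ of the
$\ell_i$ are asymptotic to non-zero multiples of $1/(t-a)$. For the others
$c_i\neq0$ at $a$, so by \eqref{eq:inf} the limit of $\ell_i=-y_0(q_i)^d/c_i$ is
finite and non-zero. Thus $R(s,\cdot)$ has order $\nu(s,a)$ at $a$. By the
argument principle, $\sum_{a\in D}\nu(s,a)$ does not depend on $s$, and at $s=0$
it equals $\nu(0,0)$.
\end{proof}

\section{An example}

\begin{example}
$f_s=x^2y+x+sxy$, a member of the series in \cite[Example 8.8]{ST3}.

Let $p$ be the point $[x:y:x_0]=[0:1:0]$ over $t=0$. In the coordinates $u=x/y$,
$v=1/y$ we have
\[ G=u^2+uv^2+suv-tv^3,\qquad M=3. \]
One critical point is the origin, with value $0$. The other two are given by
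$2u=-v(v+s)$ and $(v+s)(2v+s)+6tv=0$. At these points $\ell=12v/(s^2-v^2)$, and
eliminating $v$ gives
\[ t(t+s)\,\ell^2-(2t+s)\,\ell-8=0. \]

For $s\neq0$ there are two poles, at $t=0$ and $t=-s$. They correspond to the
Morse points $(0,-1/s)$ and $(-s,1/s)$ of $f_s$, which both converge to $p$.

As $s\to0$ the two roots tend to $4/t$ and $-2/t$. The first is the logarithmic
derivative of $27t^4/4$, the only non-zero critical value of $G_{0,t}$; so
$\lambda_p(0)=1$. The second comes from a critical value which tends to $0$, and
it is missing from $H(0,t)$. The first inequality in \eqref{eq:liminf} is
therefore strict for small $t$, and Theorem \ref{t:main} reads $1<2$.
\end{example}

\begin{thebibliography}{MM2}
\footnotesize

\bibitem[Br]{Br}
S.A. Broughton, {\em On the topology of polynomial hypersurfaces}, Proc. Sympos.
Pure Math. 40, Part 1 (1983), 165--178.

\bibitem[GLS]{GLS}
G.-M. Greuel, C. Lossen, E. Shustin, {\em Introduction to Singularities and
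Deformations}, Springer, 2007.

\bibitem[Ma]{Ma}
K. Mahler, {\em An application of Jensen's formula to polynomials}, Mathematika
7 (1960), 98--100.

\bibitem[MM1]{MM1}
L. Maxim, J. Messina, {\em On the topology of fibers of complex polynomial
maps}, arXiv:2608.04320.

\bibitem[MM2]{MM2}
L. Maxim, J. Messina, {\em On the Hodge theory of fibers of complex polynomial
maps}, arXiv:2611.36806.

\bibitem[NS]{NS}
A. N\'emethi, C. Sabbah, {\em Semicontinuity of the spectrum at infinity}, Abh.
Math. Sem. Univ. Hamburg 69 (1999), 25--35.

\bibitem[Pa]{Pa}
A. Parusi\'nski, {\em On the bifurcation set of complex polynomial with isolated
singularities at infinity}, Compositio Math. 97 (1995), 369--384.

\bibitem[ST1]{ST1}
D. Siersma, M. Tib\u ar, {\em Singularities at infinity and their vanishing
cycles}, Duke Math. J. 80 (1995), 771--783.

\bibitem[ST2]{ST2}
D. Siersma, M. Tib\u ar, {\em Deformations of polynomials, boundary
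singularities and monodromy}, Mosc. Math. J. 3 (2003), 661--679.

\bibitem[ST3]{ST3}
D. Siersma, M. Tib\u ar, {\em Singularity exchange at the frontier of the
space}, arXiv:math/0401396.

\bibitem[Te]{Te}
B. Teissier, {\em Cycles \'evanescents, sections planes et conditions de
Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\bibitem[Ti]{Ti}
M. Tib\u ar, {\em Singularities and topology of meromorphic functions}, in:
Trends in Singularities, Birkh\"auser, 2002; arXiv:math/0202144.

\end{thebibliography}

\end{document}
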